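\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{idis}{Invariance with respect to delaying improving sequences (IDIS)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\co}{\operatorname{co}}

\begin{document}

\title{Variational discounting without convexity or monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner who is unsure of the discount rate may evaluate a policy by its worst penalized discounted value. Dong-Xuan and Bich derive this criterion from the principle that a profitable project stays profitable when delayed, together with standard axioms that include convexity and Pareto monotonicity. We show that both of these assumptions can be deleted, that the remaining axioms are independent, and that the penalty is unique. We then describe all monotone continuous preferences that obey the delay principle. Finally, for monotone continuous preferences that are translation invariant, we characterize invariance under an arbitrary family of linear transformations. This yields a variational representation over common eigenvectors, which Dong-Xuan and Bich left open.
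\end{abstract}

\section{Introduction}

The assessment of a climate policy or a long-lived investment can turn on the discount rate, and experts disagree about its value. One response is to consider many rates and act on the least favorable evaluation. \citet{DB} axiomatize a rule of this kind, the \textit{variational discounting} criterion
\begin{equation}\label{vd}
I(x)=\min_{\delta\in[0,1)}\{D_\delta(x)+c(\delta)\},\qquad D_\delta(x)=(1-\delta)\sum_{t=0}^\infty\delta^tx_t .
\end{equation}
Their central axiom, IDIS, says that a project which improves on the status quo still does so if it starts one period later.

Their proof suggests a division of labor among the axioms. Convexity produces the minimum, Monotonicity makes the weights on dates non-negative, and IDIS makes these weights geometric. On this reading, a planner could accept IDIS and reject the cautious attitude in (\ref{vd}).

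Our main result shows that she cannot. The characterization of (\ref{vd}) remains true when Convexity is deleted and Monotonicity is reduced to the single comparison $1\succ0$, with no change to any other axiom (Theorem \ref{main}). None of the six remaining axioms can be deleted. We also show that the cost function $c$ is unique and give a formula for it.

We next ask what IDIS implies for a preference that is only assumed to be monotone and continuous. The answer is
\begin{equation}\label{full}
I(x)=\min\Big\{L(x),\ \inf_{\delta\in[0,1)}G(D_\delta(x),\delta)\Big\},
\end{equation}
where $G$ is weakly increasing in its first argument and $L$ is any weakly increasing function of the Banach-Mazur limits of $x$ (Theorem \ref{patient}). Thus Convexity can fail only in the evaluation of the infinitely distant future. Under Monotone continuity, the term $L$ disappears (Theorem \ref{nonlinear}).

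Finally, we replace the delay by an arbitrary family of linear maps. For monotone, continuous and translation invariant preferences, invariance holds exactly when the criterion is a minimum over eigenvalues at most one, a maximum over eigenvalues at least one (apart from maps that act as zero), or linear (Theorem \ref{family}).

The key observation is that IDIS already contains a form of convexity. It mixes two acceptable streams into a third, with weights $1-\delta$ and $\delta$ that depend on the discount factor. By repeating the operation, one can follow one stream on some discount factors and another stream on the rest. As a result, acceptability can be tested one discount factor at a time.

Section \ref{setting} gives the setting and Section \ref{results} the main results. Section \ref{general} treats general transformations, and Section \ref{patience} removes Monotone continuity. The proofs are in the Appendix.

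\subsection{Related literature}

The closest work is \citet{DB}, from which we take the setting, the invariance axioms and the link with eigenvectors. All their representation theorems assume Monotonicity, Convexity and translation invariance. Our Theorems \ref{main} and \ref{nonlinear} strengthen their Theorem 1, our Theorem \ref{family} extends their Theorems 2 and 3, and our Theorem \ref{patient} extends their Theorem 5. They identify only a convex envelope of $c$ and regard uniqueness of $c$ as unattainable. We obtain it with the quadratic test streams from the proof of their Proposition 4.

\citet{CE} axiomatize utilitarian and maxmin rules for aggregating discount rates. \citet{DH} separate the close from the distant future and obtain $\alpha$-maxmin representations, with Banach limits for the distant future. The additive penalty in (\ref{vd}) comes from \citet{MMR}, and the index $G$ from \citet{CMMM}. Both papers assume convexity of preferences.

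Our localization lemma is a one-sided version of the Stone--Weierstrass theorem for sets with multipliers. This method goes back to \citet{vN} and \citet{J}, and was developed by \citet{FP} and \citet{P}. Derivatives of non-concave preference functionals are used to identify priors by \citet{GMM}. We handle preferences that are not translation invariant through the benefit function of \citet{L}.

\section{Setting and representation}\label{setting}

\subsection{Setting}

A utility stream is an element $x=(x_0,x_1,\dots)$ of $l_\infty$, which carries the sup norm and the coordinatewise order. A real number also denotes the corresponding constant stream. The preference $\succsim$ is a binary relation on $l_\infty$, with strict part $\succ$ and symmetric part $\sim$. A \textit{constant equivalent} of $x$ is a number $I(x)$ with $x\sim I(x)$. The stream $kEx$ equals $k$ on $E\subseteq\mathbb N$ and $x$ elsewhere. We write $Sx=(0,x_0,x_1,\dots)$ for the delay, and $D_0(x)=x_0$.

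Let $\Delta$ be the weak$^\star$ compact set of finitely additive probabilities on $\mathbb N$, and let $\langle x,p\rangle$ be the integral of $x$ with respect to $p$. The set $\mathcal B$ of \textit{Banach-Mazur limits} consists of the $p\in\Delta$ with $\langle Sx,p\rangle=\langle x,p\rangle$ for all $x$.

A \textit{niveloid} on a vector space of bounded functions containing the constants is a real-valued, weakly increasing functional $J$ with $J(x+t)=J(x)+t$ for all $t\in\R$. Every niveloid is $1$-Lipschitz.

\subsection{Representation}

\begin{definition}[\citealp{DB}]
A \textit{cost function} is a lower semicontinuous $c:[0,1]\to[0,\infty]$ with $\inf c=0$ and $c(1)=\infty$. A relation has a \textit{variational discounting} representation if it is represented by (\ref{vd}) for some cost function.
\end{definition}

We also allow the penalty to depend on the level of utility.

\begin{definition}
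A function $G:\R\times[0,1]\to(-\infty,\infty]$ is \textit{admissible} if it is lower semicontinuous and weakly increasing in its first argument, $G(\cdot,1)=\infty$, and $\min_\delta G(t,\delta)=t$ for every $t$.
\end{definition}

If $c$ is a cost function, then $t+c(\delta)$ is admissible. To recover $c$ and $G$ from preferences, we use the streams
\[
q_\delta=\big(\delta^2,\ \delta^2-2\delta,\ (1-\delta)^2,\ (1-\delta)^2,\dots\big),
\]
which satisfy $D_\eta(q_\delta)=(\eta-\delta)^2$ for all $\eta\in[0,1)$.

\section{Main results}\label{results}

\subsection{Standard axioms}

\begin{axiom}[\textbf{Weak order}]\label{a1}
The relation $\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[\textbf{Non-triviality}]
$1\succ0$.
\end{axiom}

\begin{axiom}[\textbf{Continuity}]
If $x\succsim y\succsim z$, then $\{\alpha\in[0,1]:\alpha x+(1-\alpha)z\succsim y\}$ and $\{\alpha\in[0,1]:y\succsim\alpha x+(1-\alpha)z\}$ are closed.
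\end{axiom}

\begin{axiom}[\textbf{Invariance with respect to a common reference point (ICRP)}]\label{a4}
If $x\succsim y$ and $\theta\in\R$, then $x+\theta\succsim y+\theta$.
\end{axiom}

\begin{axiom}[\textbf{Monotone continuity}]\label{a5}
If $\theta,k\in\R$, $x\succ\theta$, and the sets $E_n\subseteq\mathbb N$ decrease to $\emptyset$, then $kE_nx\succ\theta$ for some $n$.
\end{axiom}

\begin{axiom}[\textbf{Monotonicity}]
If $x\ge y$, then $x\succsim y$. If $\theta>\theta'$ are real numbers, then $\theta\succ\theta'$.
\end{axiom}

\begin{axiom}[\textbf{Convexity}]\label{a7}
The set $\{x:x\succsim\theta\}$ is convex for every $\theta\in\R$.
\end{axiom}

Together, Axioms \ref{a1}--\ref{a7} are equivalent to the standard axioms in Theorem 1 of \citet{DB}. We list the strict ranking of constants under Monotonicity because some of our results do not assume ICRP.

\subsection{The invariance axiom}

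A stream $d$ is \textit{improving} from $x$ if $x+d\succsim x$.

\begin{idis}
For all $x,d\in l_\infty$, $x+d\succsim x$ implies $x+Sd\succsim x$.
\end{idis}

\subsection{Behavioral characterizations}

\begin{theorem}\label{main}
A binary relation on $l_\infty$ has a variational discounting representation if and only if it satisfies Axioms \ref{a1}--\ref{a5} and IDIS. These six axioms are logically independent. The cost function is unique, and
\[
c(\delta)=\sup_{M>0}I(Mq_\delta)\qquad\text{for all }\delta\in[0,1).
\]
\end{theorem}

The stream $Mq_\delta$ is worth zero at the discount factor $\delta$ and becomes arbitrarily valuable at every other factor. The cost of $\delta$ is the highest constant utility that the decision maker would give up for such streams.

The proof has two parts. The first recovers Monotonicity.

\begin{proposition}\label{mono}
Axioms \ref{a1}--\ref{a5} and IDIS imply Monotonicity.
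\end{proposition}

The second recovers Convexity, and it does not need ICRP. Call $\succsim$ \textit{regular} if it satisfies Weak order, Continuity and Monotonicity. A regular preference is represented by its unique constant equivalent $I$ (Lemma \ref{levels}).

\begin{theorem}\label{nonlinear}
A regular preference satisfies Monotone continuity and IDIS if and only if there is an admissible $G$ such that
\begin{equation}\label{G}
I(x)=\min_{\delta\in[0,1)}G(D_\delta(x),\delta).
\end{equation}
In this case Convexity holds and $G$ is unique, with
\begin{equation}\label{identify}
G(t,\delta)=\sup_{M>0}I(t+Mq_\delta)\qquad\text{for all }t\in\R,\ \delta\in[0,1).
\end{equation}
\end{theorem}

Here is the idea of the proof. IDIS forces the derivatives of $I$ to be eigenvectors of the adjoint of the delay. Hence $I(x)$ depends only on the profile $\delta\mapsto D_\delta(x)$ and on the Banach-Mazur limits of $x$. If $x$ and $y$ are at least as good as $\theta$, so is $x+S(y-x)$, whose profile is $(1-\delta)D_\delta(x)+\delta D_\delta(y)$. The weights that can be used in this way are closed under products and complements, which is enough to patch finitely many profiles together. Therefore a stream is rejected only if a single discount factor, or its long-run behavior, rejects it. Monotone continuity excludes the second possibility.

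\begin{example}\label{level}
Let $I(x)=\min\{D_{1/3}(x),\ D_{2/3}(x)+\exp(D_{2/3}(x))\}$. The penalty on the more patient factor shrinks as the stream becomes worse according to that factor. This preference is regular and has the form (\ref{G}). It violates ICRP, since ICRP and (\ref{identify}) would make $G(t,\delta)-t$ independent of $t$.
\end{example}

\section{Generalization}\label{general}

\subsection{A family of linear transformations}

For a linear map $T:l_\infty\to l_\infty$, the axiom I$T$IS is IDIS with $T$ in place of $S$. Fix any family $(T_i)_{i\in K}$ of linear maps. They need not be positive or continuous, and they need not commute. Put $\lambda_i(p)=\langle T_i1,p\rangle$ and $\lambda=(\lambda_i)_{i\in K}$, and define the set of common eigenvectors
\[
\E=\{p\in\Delta:\ \lambda_i(p)\ge0\text{ and }\langle T_ix,p\rangle=\lambda_i(p)\langle x,p\rangle\text{ for all }i,x\}.
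\]
This set is compact, and each set $\E_a=\{p\in\E:\lambda(p)=a\}$ is compact and convex. A niveloid $J$ is \textit{carried by} $F\subseteq\Delta$ if $J(x)\ge J(y)$ whenever $\langle x,p\rangle\ge\langle y,p\rangle$ for all $p\in F$.

\begin{theorem}\label{family}
Let $\succsim$ be regular and satisfy ICRP. Then I$T_i$IS holds for every $i\in K$ if and only if $I$ has at least one of the following forms.
\begin{enumerate}[(a)]
\item $I=\min_{a\in A}J_a$, where $A\subseteq[0,1]^K$, each $J_a$ is a niveloid carried by $\E_a$, and $J_a$ is concave whenever $a\notin\{0,1\}^K$.
\item $I=\max_{a\in A}J_a$, where $A\subseteq\{0\}^{K_0}\times[1,\infty)^{K\setminus K_0}$ for some $K_0\subseteq K$, each $J_a$ is a niveloid carried by $\E_a$, and $J_a$ is convex whenever $a\notin\{0,1\}^K$.
\item $I=\langle\cdot,p\rangle$ for some $p\in\E$.
\end{enumerate}
\end{theorem}

Transformations that shrink improvements force caution, and those that magnify improvements force optimism. Only a linear criterion is compatible with both. For example, if $Td=2d$, the theorem says that I$T$IS holds exactly when $I$ is convex.

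\begin{remark}
Without ICRP, the theorem applies to each utility level. For a regular preference, invariance implies that every functional $I_\theta$ of Lemma \ref{levels} has one of the three forms. The converse holds if $x+t\succ x$ for all $x$ and all $t>0$.
\end{remark}

\subsection{The role of Convexity}

\citet[Section 4.2]{DB} treat families of transformations for maxmin preferences and leave the variational case open. The next result settles it. It also removes the restriction on eigenvalues under which they prove their converse statements.

\begin{proposition}\label{convex}
A relation satisfies Axioms \ref{a1}--\ref{a7} and I$T_i$IS for every $i\in K$ if and only if it is represented either by $\langle\cdot,p\rangle$ for some $p\in\E$, or by
\[
I(x)=\min_{p\in\E^{\le}}\{\langle x,p\rangle+c(p)\},\qquad \E^{\le}=\{p\in\E:\lambda(p)\in[0,1]^K\},
\]
where $c:\E^{\le}\to[0,\infty]$ is lower semicontinuous and $\inf c=0$.
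\end{proposition}

\section{Patience}\label{patience}

We return to the delay and drop Monotone continuity, so that the infinitely distant future may matter. A \textit{long-run index} is a function $L:l_\infty\to(-\infty,\infty]$ such that $L(x)\ge L(y)$ whenever $\langle x,p\rangle\ge\langle y,p\rangle$ for all $p\in\mathcal B$.

\begin{theorem}\label{patient}
A regular preference satisfies IDIS if and only if (\ref{full}) holds for some long-run index $L$ and some $G:\R\times[0,1)\to(-\infty,\infty]$ that is weakly increasing in its first argument.
\end{theorem}

No curvature is imposed on $L$. The next example shows that Monotone continuity is needed for both redundancies in Theorem \ref{main}.

\begin{example}\label{cesaro}
Let $\overline m(x)$ and $\underline m(x)$ be the upper and lower limits of $\frac1n\sum_{t<n}x_t$. The Ces\`aro averages of $d-Sd$ tend to zero, so the criteria $\overline m$ and $2\overline m-\underline m$ satisfy Axioms \ref{a1}--\ref{a4} and IDIS. Let $x$ alternate between blocks of $1$ and $-1$ that grow fast enough to give $\overline m(x)=1$ and $\underline m(x)=-1$. The first criterion violates Convexity, since $x\sim-x\sim1$. The second violates Monotonicity, since $x\succ1$.
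\end{example}

\section{Conclusion}

In the presence of Axioms \ref{a1}--\ref{a5}, the delay principle accounts for the exponential weights, for respect of the Pareto order, and for the worst-case attitude. A planner who wants to average conflicting discount rates, or to be optimistic about them, must therefore give up this principle or one of those axioms. A planner who accepts them reveals a unique cost for each discount factor.

\section*{Appendix}
\appendix

\section{Preliminaries}

A functional is said to satisfy I$T$IS if the relation it represents does.

\subsection{Constant equivalents}

\begin{lemma}\label{levels}
A regular preference is represented by a unique constant equivalent $I$, which is weakly increasing and norm continuous. For $\theta\in\R$, the functional
\[
I_\theta(x)=\theta+\max\{t:x-t\succsim\theta\}
\]
is a niveloid with $I_\theta(0)=0$, and $x\succsim\theta$ if and only if $I_\theta(x)\ge\theta$. If $\succsim$ satisfies I$T$IS, so does every $I_\theta$. The converse holds if $x+t\succ x$ for all $x$ and $t>0$.
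\end{lemma}

\begin{proof}
Since $\sup x\succsim x\succsim\inf x$, Continuity and the connectedness of $[0,1]$ give a constant equivalent. By Monotonicity it is unique, weakly increasing, and represents $\succsim$. The same connectedness argument shows that the weakly increasing map $t\mapsto I(x+t)$ takes every real value, so it is continuous. Norm continuity follows from $I(x-\varepsilon)\le I(y)\le I(x+\varepsilon)$ for $\|y-x\|\le\varepsilon$.

The first assertions on $I_\theta$ are now immediate, and $I_\theta(x)=\theta$ implies $x\sim\theta$. Suppose $I_\theta(x+d)\ge I_\theta(x)$. Adding a constant to $x$, we may assume $I_\theta(x)=\theta$. Then $x+d\succsim\theta\sim x$, so I$T$IS gives $I_\theta(x+Td)\ge\theta$. For the converse, take $\theta=I(x)$. The additional hypothesis gives $I_\theta(x)=\theta$, and the argument reverses.
\end{proof}

\subsection{Derivatives and eigenvectors}

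We use the following \textit{mean value property}. If $\beta$ is Lipschitz on a finite-dimensional space, $x,y$ are points of that space and $\varepsilon>0$, then $\beta$ has, at some point, a derivative $g$ with
\[
g(y-x)\le\beta(y)-\beta(x)+\varepsilon .
\]
Indeed, by the theorems of Rademacher and Fubini, there are arbitrarily small $w$ such that $\beta$ is differentiable almost everywhere on the segment $[x+w,y+w]$. It suffices to integrate along this segment.

\begin{lemma}\label{carrier}
A niveloid $I$ on $l_\infty$ that satisfies I$T_i$IS for all $i\in K$ is carried by $\E$.
\end{lemma}

\begin{proof}
Fix $x,y$. We find $p\in\E$ with $\langle y-x,p\rangle\le I(y)-I(x)$. Take $\varepsilon>0$, a finite $K'\subseteq K$, and a finite-dimensional subspace $Y$ containing $1,x,y$. Apply the mean value property to $I$ on $Y+\sum_{i\in K'}T_iY$, obtaining a derivative $g$ at a point $z$. Since $g(1)=1$ and $\|g\|\le1$, the Hahn--Banach theorem extends $g$ to some $p\in\Delta$.

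Let $i\in K'$. If $d\in Y$ and $g(d)>0$, then $I(z+td)\ge I(z)$ for small $t>0$. Thus $I(z+tT_id)\ge I(z)$, and $g(T_id)\ge0$. The choice $d=1$ gives $\lambda_i(p)\ge0$. The choices $d=\pm(v-g(v))+\eta$, with $\eta\downarrow0$, give $\langle T_iv,p\rangle=\lambda_i(p)\langle v,p\rangle$ for all $v\in Y$.

These conditions, together with $\langle y-x,p\rangle\le I(y)-I(x)+\varepsilon$, define a non-empty closed subset of $\Delta$. As $(\varepsilon,K',Y)$ varies, these subsets have the finite intersection property. Any point of their intersection will do.
\end{proof}

Let $F$ be a compact Hausdorff space, $V\subseteq C(F)$ a subspace containing the constants, and $m\in C(F)$. A niveloid $I$ on $V$ is \textit{$m$-invariant} if $mV\subseteq V$ and
\[
I(g)\ge I(f)\quad\Longrightarrow\quad I((1-m)f+mg)\ge I(f).
\]
It is carried by $F'\subseteq F$ if $f\ge g$ on $F'$ implies $I(f)\ge I(g)$.

Suppose that $I$ is as in Lemma \ref{carrier} and is carried by a closed set $F\subseteq\E$. Let $V_F$ be the closure in $C(F)$ of the functions $\hat x(p)=\langle x,p\rangle$. Since $I(x)-I(y)\ge\min_F(\hat x-\hat y)$, the map $\hat x\mapsto I(x)$ extends continuously to a niveloid on $V_F$, still denoted by $I$. We have $\widehat{T_ix}=\lambda_i\hat x$. Hence $I$ is $\lambda_i$-invariant on $V_F$: approximate $f$ and $g$ by functions $\hat x$, adjusted by constants to have the same values of $I$, and pass to the limit. By the Stone--Weierstrass theorem, $V_F$ is stable under multiplication by $\varphi\circ\lambda$ for every $\varphi\in C(\lambda(F))$.

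\subsection{Localization}

\begin{lemma}\label{local}
Let $I$ be a niveloid on $V\subseteq C(F)$ that is $m_i$-invariant for a family $m=(m_i)_{i\in K}$ of continuous functions $F\to[0,1]$. For $a\in m(F)$, put $F_a=m^{-1}(a)$ and
\[
J_a(f)=\sup\{I(g):g\in V,\ g\le f\text{ on }F_a\}.
\]
Then $I=\min_aJ_a$. Each $J_a$ is either identically $\infty$ or a niveloid carried by $F_a$. In the latter case it is concave if $a\notin\{0,1\}^K$.
\end{lemma}

\begin{proof}
\textit{Step 1: multipliers.} Let $U=\{I\ge0\}$. Let $\mathcal M$ be the set of continuous $\varphi:F\to[0,1]$ such that $(1-\varphi)f+\varphi g\in U$ for all $f,g\in U$. It contains each $m_i$, because
\[
(1-m_i)f+m_ig\ge(1-m_i)(f-I(f))+m_ig\in U .
\]
It contains $1$ and is stable under $\varphi\mapsto1-\varphi$. It is stable under products, because
\[
(1-\varphi\psi)f+\varphi\psi g=(1-\varphi)f+\varphi[(1-\psi)f+\psi g].
\]

\textit{Step 2: cutoffs.} We claim that for each open $N\supseteq F_a$ there is an open $W\supseteq F_a$ with the following property: for every $\eta>0$, some $\varphi\in\mathcal M$ satisfies $\varphi>1-\eta$ on $W$ and $\varphi<\eta$ outside $N$.

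For $p\notin N$, some $\psi$ of the form $m_i$ or $1-m_i$ is larger on $F_a$ than at $p$. Choose $\psi(p)<s<r<t<\psi|_{F_a}$, and put $k_n=\lceil r^{-n}\rceil$. The function $1-(1-\psi^n)^{k_n}$ belongs to $\mathcal M$. It is at most $k_ns^n\to0$ on $\{\psi<s\}$, and at least $1-\exp(-k_nt^n)\to1$ on $\{\psi>t\}$. Finitely many sets $\{\psi<s\}$ cover $F\setminus N$. Let $W$ be the intersection of the corresponding sets $\{\psi>t\}$, and let $\varphi$ be the product of the corresponding functions, for $n$ large.

\textit{Step 3: patching.} Clearly $J_a\ge I$ and $J_a(f+t)=J_a(f)+t$. To prove that $I=\min_aJ_a$, it thus suffices to show that $I(f)>0$ whenever $J_a(f)>0$ for all $a$.

For each $a$ there are then $g_a\in U$ and $\varepsilon_a>0$ such that $N_a=\{g_a<f-\varepsilon_a\}$ contains $F_a$. Step 2 gives sets $W_a$. Finitely many of them, relabeled $W_1,\dots,W_n$, cover $F$. Let $\varepsilon=\min_j\varepsilon_j$, and let $C>0$ be an upper bound for the functions $\gamma_j=g_j-f+\varepsilon$. Given $\eta$, choose cutoffs $\varphi_j$ and define elements of $U$ by
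\[
u_0=g_1,\qquad u_j=(1-\varphi_j)u_{j-1}+\varphi_jg_j .
\]
Put $v_j=u_j-f+\varepsilon$. Then $v_j=(1-\varphi_j)v_{j-1}+\varphi_j\gamma_j\le C$, and $\varphi_j\gamma_j\le\eta C$ everywhere. So $v_j\le2\eta C$ on $W_j$, and $v_j\le\max\{v_{j-1},0\}+\eta C$ everywhere. It follows that $v_n\le(n+1)\eta C$ on $F$. For small $\eta$ we get $f\ge u_n+\varepsilon/2$, and hence $I(f)>0$.

\textit{Step 4: concavity.} The functional $J_a$ is translation invariant and increasing for the order on $F_a$, so it is finite everywhere or nowhere. Suppose it is finite and $\alpha=a_i\in(0,1)$. If $g\le f$ and $g'\le f'$ on $F_a$, then $(1-m_i)(g-I(g))+m_i(g'-I(g'))$ lies in $U$, and $m_i=\alpha$ on $F_a$. Taking suprema over $g$ and $g'$ gives
\[
J_a((1-\alpha)f+\alpha f')\ge(1-\alpha)J_a(f)+\alpha J_a(f').
\]
A continuous function that satisfies this inequality for one $\alpha\in(0,1)$ and all $f,f'$ is concave.
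\end{proof}

\subsection{Application to the delay}

\begin{lemma}\label{delay}
If a regular preference satisfies IDIS, then (\ref{full}) holds with
\begin{align*}
G(t,\delta)&=\sup\{I(y):D_\delta(y)\le t\},\\
L(x)&=\sup\{I(y):\langle y,p\rangle\le\langle x,p\rangle\text{ for all }p\in\mathcal B\}.
\end{align*}
\end{lemma}

\begin{proof}
Consider the family consisting of $S$ alone. If $p\in\E_a$, then $p(\{n,n+1,\dots\})=\langle S^n1,p\rangle=a^n$. Hence $a\le1$, $\E_\delta=\{D_\delta\}$ for $\delta<1$, and $\E_1=\mathcal B$.

Taking $y=x$ shows that the right side of (\ref{full}) is at least $I(x)$. Let $\theta>I(x)$. Apply Lemmas \ref{carrier} and \ref{local} to $I_\theta$, with $F=\E$ and $m=\lambda$. Since $I_\theta(x)<\theta$, there is $a\in[0,1]$ with $J_a(\hat x)<\theta$. If $\hat y\le\hat x$ on $\E_a$, then $I_\theta(y)\le J_a(\hat x)<\theta$, so $I(y)<\theta$. Thus $G(D_a(x),a)\le\theta$ if $a<1$, and $L(x)\le\theta$ if $a=1$.
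\end{proof}

\section{Proofs for Section \ref{results}}

\subsection{Proof of Theorem \ref{nonlinear}}

For admissible $G$, the minimum in (\ref{G}) exists. Indeed, $\delta\mapsto G(D_\delta(x),\delta)$ is lower semicontinuous on $[0,1)$ and is at least $G(\inf x,\delta)$, which tends to $\infty$ as $\delta\to1$.

\medskip\noindent\textbf{Only-if part.} Take $G$ and $L$ from Lemma \ref{delay} and set $G(\cdot,1)=\infty$. For any $\theta$ and $k$, Monotone continuity applied to $\theta+1\succ\theta$ gives a stream $y\succ\theta$ that is eventually equal to $k$. All its Banach-Mazur limits equal $k$, so $L\equiv\infty$. Also $D_\delta(y)\to k$ as $\delta\to1$. Taking $k=t-1$ shows that $G>\theta$ near $(t,1)$, so $G$ is lower semicontinuous there.

If $\delta<1$ and $G(t,\delta)>\theta$, continuity of $I$ gives $y$ with $I(y)>\theta$ and $D_\delta(y)<t$. The last inequality persists near $(t,\delta)$, so $G$ is lower semicontinuous everywhere. Finally, (\ref{full}) at a constant stream gives $\min_\delta G(t,\delta)=t$. Thus $G$ is admissible and (\ref{G}) holds.

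\medskip\noindent\textbf{If part.} The number $D_\delta(x+Sd)=(1-\delta)D_\delta(x)+\delta D_\delta(x+d)$ lies between $D_\delta(x)$ and $D_\delta(x+d)$. Therefore
\begin{equation}\label{between}
G(D_\delta(x+Sd),\delta)\ge\min\{I(x),I(x+d)\},
\end{equation}
which gives IDIS. Convexity holds because each function $x\mapsto G(D_\delta(x),\delta)$ is quasiconcave.

For Monotone continuity, let $x^n=kE_nx$ and suppose that $I(x^n)\le\theta$ for all $n$. Let $\delta_n$ be a minimizer for $x^n$. Along a subsequence, $(D_{\delta_n}(x^n),\delta_n)$ tends to some $(t,\delta)$. Then $G(t,\delta)\le\theta$, so $\delta<1$. The streams $x^n$ are uniformly bounded and tend to $x$ coordinatewise, so $t=D_\delta(x)$. Hence $I(x)\le\theta$.

\medskip\noindent\textbf{Uniqueness.} Let $G$ be any admissible function satisfying (\ref{G}), and let $\gamma$ be the right side of (\ref{identify}). Since $D_\delta(q_\delta)=0$, we have $\gamma\le G(t,\delta)$. Suppose $\gamma<\infty$, and let $\eta_M$ be a minimizer for $t+Mq_\delta$. Then
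\[
t+M(\eta_M-\delta)^2\le G\big(t+M(\eta_M-\delta)^2,\eta_M\big)\le\gamma .
\]
So $\eta_M\to\delta$ as $M\to\infty$, and $G(t,\delta)\le\liminf G(t,\eta_M)\le\gamma$.\qed

\subsection{Proof of Proposition \ref{mono}}

Put $U=\{x:x\succsim0\}$, $O=\{x:x\succ0\}$, $R=\mathrm{Id}-S$, $s_k=S^k1$, and $e=R1=(1,0,0,\dots)$. Without Monotonicity, we have continuity only along lines.

\medskip\noindent\textit{Step 1: first consequences.} Both $U$ and the complement of $O$ meet every line in a closed set. For example, if $w_n\to w$ on a line and $w_n\succsim0\succ w$, we may assume that all $w_n$ lie in $[w_1,w]$, which contradicts Continuity. So $O$ meets every line in an open set. By connectedness, a segment from a point of $U$ to a point outside $O$ contains a point indifferent to $0$.

If $0\succsim m/n$ for positive integers $m,n$, then ICRP and transitivity give $0\succsim m$, whereas $1\succ0$ gives $m\succ0$. Thus positive rationals lie in $O$, and by closedness non-negative reals lie in $U$. By ICRP, all positive reals lie in $O$ and $O+t\subseteq O$ for $t\ge0$.

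IDIS gives
\begin{equation}\label{boundary}
z\sim0,\ y\in U\quad\Longrightarrow\quad Rz+Sy=z+S(y-z)\in U .
\end{equation}
Starting from $y=z+t$ and iterating, we get $z+ts_k\in U$ for $z\sim0$ and $t\ge0$. A ray that leaves $U$ passes through a point indifferent to $0$. Hence $U+ts_k\subseteq U$ for all $t\ge0$.

\medskip\noindent\textit{Step 2: polynomials that are non-negative on $[0,\infty)$.} Let $P$ be the space of eventually constant streams. Identify $d=\sum_k\alpha_ks_k\in P$ with the polynomial $d(\eta)=\sum_k\alpha_k\eta^k$, and let $P_n$ consist of those of degree at most $n$. Then $S$ is multiplication by $\eta$, $d(\delta)=D_\delta(d)$ for $\delta\in[0,1)$, and $d(1)$ is the eventual value of $d$. We claim that
\begin{equation}\label{halfline}
U+d\subseteq U\quad\text{if }d\in P\text{ and }d\ge0\text{ on }[0,\infty).
\end{equation}

Suppose that $d\in P_n$ is such a polynomial, $x\in U$, and $x+d\notin U$. Put $u=s_0+\dots+s_{n+1}$ and
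\[
\beta(f)=\max\{t:x+f-tu\in U\},\qquad f\in P_{n+1}.
\]
By Step 1, the set on the right is a closed half-line: it is non-empty since $x\in U$, and bounded above since $x+d\notin U$. The function $\beta$ is weakly increasing in the coefficients of $f$, and $\beta(f+tu)=\beta(f)+t$. So it is Lipschitz, and $\beta(d)<0\le\beta(0)$.

By the mean value property, $\beta$ has at some $f$ a derivative $g$ with $g(d)<0$. Translating $f$ along $u$, we may assume $\beta(f)=0$, and then $x+f\sim0$. If $v\in P_n$ and $g(v)>0$, then $x+f+tv\in U$ for small $t>0$. By (\ref{boundary}), $\beta(f+tSv)\ge0$, so $g(Sv)\ge0$. Since $g\ne0$ on $P_n$, it follows that $g\circ S=\eta g$ on $P_n$ for some $\eta\ge0$. As $g(1)\ge0$, we obtain $g(d)=g(1)d(\eta)\ge0$, a contradiction.

\medskip\noindent\textit{Step 3: mixing.} We show that
\begin{equation}\label{mix}
Rx+Sy\in U\qquad\text{for all }x,y\in U.
\end{equation}

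First let $f\in P\cap O$, and let $d\in P$ be non-negative on $[0,1]$. Choose $\varepsilon>0$ with $f-\varepsilon\in O$. Monotone continuity gives arbitrarily large $N$ with $f-\varepsilon-s_N\in O$. For large $N$, the polynomial $d(\eta)+\varepsilon+\eta^N$ is non-negative on $[0,\infty)$. So $f+d\in U$ by (\ref{halfline}).

By ICRP, $f\succ\theta$ therefore implies $f+d\succsim\theta$ for all $f\in P$ and all such $d$. Comparison with constants gives $\max_{[0,1]}f+1\succsim f\succsim\min_{[0,1]}f-1$. Thus each $f\in P$ has a unique constant equivalent $I(f)$, and $I$ is a niveloid on $P\subseteq C[0,1]$. It is $m$-invariant for $m(\eta)=\eta$. Lemma \ref{local} provides $a\in[0,1]$ and $C\in\R$ with $I(f)\le f(a)+C$ on $P$.

By Monotone continuity, $P\cap O$ contains streams with arbitrarily negative eventual values, so $a<1$. By the same axiom, every $x\in O$ has arbitrarily long truncations $(x_0,\dots,x_n,0,0,\dots)$ in $O$. Consequently,
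\begin{equation}\label{bound}
D_a(x)\ge-C\qquad\text{for all }x\in O.
\end{equation}

Now let $z\sim0$ and $t>0$. By (\ref{bound}), $z+t-Me\notin O$ for large $M$. So $z'=z+t-Me\sim0$ for some $M\ge0$. By (\ref{boundary}),
\[
Rz'+Sz=z+te-MRe\in U .
\]
The polynomial of $Re$ is $(1-\eta)^2$, so (\ref{halfline}) gives $z+te\in U$. As in Step 1, $U+te\subseteq U$ for all $t\ge0$.

Finally, let $x,y\in U$. By (\ref{bound}), $x-t\sim0$ for some $t\ge0$. Then $Rx+Sy=R(x-t)+Sy+te\in U$, which proves (\ref{mix}). Induction on $n$ now gives
\begin{equation}\label{words}
\sum_{\omega\in\{0,1\}^n}S^{|\omega|}R^{n-|\omega|}y_\omega\in U\qquad\text{whenever all }y_\omega\in U,
\end{equation}
where $|\omega|$ is the number of ones in $\omega$.

\medskip\noindent\textit{Step 4: exact averages.} Let $Z$ be a finite-dimensional subspace and $Q\subseteq Z\cap\co O$ a compact set. We claim that, for all sufficiently large $m$, every point of $Q$ is the arithmetic mean of $m$ points of $O$.

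By compactness, it suffices to prove this for $z\in Z$ near a given $z^*=\sum_j\alpha_jy_j$, where $y_j\in O$, $\alpha_j>0$ and $\sum_j\alpha_j=1$. Take a basis $b_1,\dots,b_r$ of the span of $Z$ and the $y_j$. There is $\tau>0$ with $y_1+tb_l\in O$ for all $l$ and $|t|\le\tau$. Choose non-negative integers $m_j$ with sum $m$ and $|m_j-m\alpha_j|\le1$, and start with $m_j$ copies of each $y_j$. The error $mz-\sum_jm_jy_j$ differs from $m(z-z^*)$ by a bounded vector. Divide its $b_l$-component equally among $\lfloor m_1/r\rfloor$ copies of $y_1$, using different copies for different $l$. If $z$ is close to $z^*$ and $m$ is large, every share has coefficient at most $\tau$ in absolute value. This proves the claim.

\medskip\noindent\textit{Step 5: conclusion.} Let $x\ge y$ with $y\in O$. We show that $x\in U$. We first find, for each $\delta\in[0,1]$, a stream $w^\delta$ with
\[
x+(S-\delta)w^\delta\in O .
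\]

For $\delta<1$, the stream $y'=y+D_\delta(x-y)$ lies in $O$, and $v=y'-x$ satisfies $D_\delta(v)=0$. Then $w^\delta_n=\sum_{j\ge0}\delta^jv_{n+1+j}$ defines a bounded solution of $(S-\delta)w^\delta=v$.

For $\delta=1$, let $\sigma_n=\sum_{j<n}x_j$ and $\rho_n=\lfloor\sigma_{n+1}\rfloor-\lfloor\sigma_n\rfloor$. The stream $\rho$ takes finitely many values, and $x-\rho$ has bounded partial sums. Starting from $y$, apply Monotone continuity once for each value $k$ of $\rho$, with the sets $E_N=\{n\ge N:\rho_n=k\}$. This gives $y'\in O$ that agrees with $\rho$ at all but finitely many dates. Then $w^1_n=\sum_{j\le n}(x_j-y'_j)$ is bounded and $(S-1)w^1=y'-x$.

Since $O$ is open along lines, $x+(S-\eta)w^\delta\in O$ for $\eta$ near $\delta$. A finite partition of unity on $[0,1]$ gives a continuous path $w$ in a finite-dimensional subspace $W$, with $w(0)=w^0$ and $w(1)=w^1$, such that
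\[
f(\eta)=x+(S-\eta)w(\eta)\in\co O\qquad\text{for all }\eta\in[0,1].
\]
Let $Z$ be the span of $x$, $W$ and $SW$. The set $Z\cap\co O$ is convex and open along lines, hence open in $Z$. We may thus replace $w$ by a Bernstein polynomial of high degree, which has the same endpoints. Now $f(\eta)=\sum_j\eta^jf_j$ is a polynomial with coefficients in $Z$, and $f(0),f(1)\in O$. Substituting $S$ for $\eta$ cancels the term $(S-\eta)w(\eta)$, so $\sum_jS^jf_j=x$.

For $n\ge\deg f$, expand $f$ in the Bernstein basis:
\[
f(\eta)=\sum_{k=0}^n\binom nk\eta^k(1-\eta)^{n-k}z_{n,k},\qquad z_{n,k}=\sum_j\frac{\binom kj}{\binom nj}f_j .
\]
We have $z_{n,0}=f(0)$, $z_{n,n}=f(1)$, and $\max_k\|z_{n,k}-f(k/n)\|\to0$. For large $n$, all $z_{n,k}$ thus lie in a fixed compact subset of $Z\cap\co O$. Since $\binom nk\ge n$ for $0<k<n$, Step 4 shows that, for large $n$, each $z_{n,k}$ is the mean of $\binom nk$ points of $O$. Label these points $y_\omega$, with $|\omega|=k$. Substituting $S$ for $\eta$ expresses $x$ as the sum in (\ref{words}). Hence $x\in U$.

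By ICRP, $x\ge y$ and $y\succ\theta$ imply $x\succsim\theta$. As in Step 3, every stream is then ranked between two constants and has a constant equivalent, and $x\ge y$ implies $I(x)\ge I(y)$. Constants are strictly ranked by Step 1. Monotonicity follows.\qed

\subsection{Proof of Theorem \ref{main}}

Assume Axioms \ref{a1}--\ref{a5} and IDIS. By Proposition \ref{mono} the preference is regular, so Theorem \ref{nonlinear} applies. ICRP gives $I(x+t)=I(x)+t$. By (\ref{identify}), $G(t,\delta)=t+c(\delta)$ with $c=G(0,\cdot)$, and admissibility of $G$ makes $c$ a cost function.

Conversely, (\ref{vd}) defines a niveloid with $I(0)=0$. The preference is therefore regular and satisfies Axioms \ref{a1}--\ref{a4}. Theorem \ref{nonlinear}, applied to $G(t,\delta)=t+c(\delta)$, gives Monotone continuity, IDIS and the formula for $c$.

For independence, each relation below violates the indicated axiom and satisfies the other five.
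\begin{itemize}
\item Weak order: $x\succsim y$ if $D_\delta(x)\ge D_\delta(y)$ for at least one $\delta\in\{1/3,2/3\}$.
\item Non-triviality: total indifference.
\item Continuity: the lexicographic order.
\item ICRP: Example \ref{level}.
\item Monotone continuity: the criterion $\overline m$ of Example \ref{cesaro}.
\item IDIS: the criterion $(x_0+x_1)/2$; take $x=0$ and $d=(-1,1,0,0,\dots)$.\qed
\end{itemize}

\section{Proofs for Section \ref{general}}

\subsection{Proof of Theorem \ref{family}}

\noindent\textbf{Only-if part.} The functional $I$ is a niveloid, and it is carried by $\E$ by Lemma \ref{carrier}. The intersection of a chain of closed sets carrying $I$ also carries $I$. Indeed, if $\hat x\ge\hat y$ on the intersection and $\varepsilon>0$, then by compactness $\hat x+\varepsilon>\hat y$ on some member of the chain. By Zorn's lemma, there is a minimal closed $F\subseteq\E$ carrying $I$. We work in $V_F$.

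\medskip\noindent\textit{Step 1: for each $i$, either $\lambda_i\le1$ on $F$ or $\lambda_i\ge1$ on $F$.} Write $m=\lambda_i$, $l=(1-m)^+$ and $h=(m-1)^+$. These functions belong to $V_F$.

Suppose that $u\in V_F$ is non-negative and $I(f-ru)\ge I(f)$ for all $f$ and all $r>0$. Then $\{u=0\}$ carries $I$. Indeed, if $g\ge f$ on this set and $\varepsilon>0$, compactness gives $g+\varepsilon\ge f-ru$ on $F$ for large $r$. By minimality, $u=0$ on $F$. We show that $u=l$ or $u=h^2$ has this property. Fix $f$ and $r>0$.

\textit{Case 1: $I(-Ml)$ is bounded below for $M>0$.} Then $\kappa=I(f)-I(f-Ml)$ lies in an interval $[0,C]$ independent of $M$. The function $f'=f-Ml+\kappa$ satisfies $I(f')=I(f)$, and
\[
(1-m)f'+mf=f+\kappa l-\kappa h-Ml^2\le f-rl+\frac{(C+r)^2}{4M}.
\]
Applying invariance and letting $M\to\infty$ gives $I(f-rl)\ge I(f)$.

\textit{Case 2: $I(-Ml)\to-\infty$.} By continuity, there is $M\ge0$ such that $f'=f+rh-Ml$ satisfies $I(f')=I(f)$. Now
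\[
(1-m)f'+mf=f-rh^2-Ml^2\le f-rh^2,
\]
so invariance gives $I(f-rh^2)\ge I(f)$.

\medskip\noindent\textit{Step 2: two representations.} Let $K_-=\{i:\lambda_i\le1\text{ on }F\}$ and $K_+=K\setminus K_-$, and split $\lambda=(\lambda_-,\lambda_+)$ accordingly. Apply Lemma \ref{local} to $\lambda_-$ and discard the infinite terms. We get
\[
I=\min_{a\in A}J_a,\qquad A\subseteq[0,1]^{K_-},
\]
where $J_a$ is carried by $F\cap\{\lambda_-=a\}$ and is concave if $a\notin\{0,1\}^{K_-}$. If $K_+=\emptyset$, this is form (a). Assume from now on that $K_+\ne\emptyset$.

For $i\in K_+$, the niveloid $f\mapsto-I(-f)$ is $(1/\lambda_i)$-invariant. To see this, let $I(g)\le I(f)$ and $w=f+(g-f)/\lambda_i$. We need $I(w)\le I(f)$. Otherwise $I(w-\varepsilon)\ge I(f)$ for some $\varepsilon>0$, and invariance gives
\[
I(f)\le I(g-\varepsilon\lambda_i)\le I(g)-\varepsilon,
\]
which is impossible. Lemma \ref{local} therefore also gives
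\[
I=\max_{b\in B}H_b,\qquad B\subseteq[1,\infty)^{K_+},
\]
where $H_b$ is a niveloid carried by $F\cap\{\lambda_+=b\}$ and is convex if some $b_i>1$.

If $B=\{b\}$, then $\lambda_+=b$ on $F$ by minimality. In that case every $b_i>1$, so $I$ is convex.

\medskip\noindent\textit{Step 3: $A$ is a singleton.} Suppose that $a',a''\in A$ are distinct. Choose a continuous function $u$ of $\lambda_-$, with values in $[-1,1]$, such that $u(a')=-1$ and $u(a'')=1$. Then $I(Mu)\le J_{a'}(0)-M$ and $I(-Mu)\le J_{a''}(0)-M$ for all $M>0$, so $I$ is not convex. Hence $B$ contains distinct points $b',b''$. Choose a function $v$ of $\lambda_+$ in the same way, and let $C$ bound the absolute values of $J_{a'},J_{a''},H_{b'},H_{b''}$ at $0$. Set
\[
w=uv+v^2-u^2\in V_F .
\]

For $a\in A$, the function $w$ agrees on $\{\lambda_-=a\}$ with $w_a=u(a)v+v^2-u(a)^2$. Therefore
\begin{align*}
J_a(Mw)=J_a(Mw_a)\ge I(Mw_a)&\ge\max_{b\in\{b',b''\}}H_b(Mw_a)\\
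&\ge M\big(|u(a)|+1-u(a)^2\big)-C\ge M-C .
\end{align*}
For $b\in B$, the function $w$ agrees on $\{\lambda_+=b\}$ with $w^b=uv(b)+v(b)^2-u^2$. Therefore
\begin{align*}
H_b(Mw)=H_b(Mw^b)\le I(Mw^b)&\le\min_{a\in\{a',a''\}}J_a(Mw^b)\\
&\le M\big(-|v(b)|+v(b)^2-1\big)+C\le C-M .
\end{align*}
Thus $M-C\le I(Mw)\le C-M$ for every $M>0$, a contradiction.

\medskip\noindent\textit{Step 4: conclusion.} We have $A=\{a\}$, so $\lambda_-=a$ on $F$ by minimality. If $a\in\{0,1\}^{K_-}$, then $I=\max_bH_b$ has form (b), with $K_0=\{i\in K_-:a_i=0\}$.

Otherwise $I=J_a$ is concave. Then $B$ is a singleton $\{b\}$, since a function $v$ as above would give $I(\pm Mv)\to\infty$. So $I$ is also convex, and $I=\langle\cdot,p\rangle$ for some $p\in\Delta$. With $\alpha=(a,b)$, the stream $T_ix-\alpha_ix$ has integral zero at every point of $F$, hence also at $p$. Thus $p\in\E$, which is form (c).

\medskip\noindent\textbf{If part.} Let $I(x+d)\ge I(x)$. In forms (a) and (b), $J_a(x+T_id)=J_a(x+a_id)$ because $J_a$ is carried by $\E_a$. In form (a), every $a\in A$ satisfies
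\[
J_a(x+a_id)\ge(1-a_i)J_a(x)+a_iJ_a(x+d)\ge I(x).
\]
The first inequality is trivial if $a_i\in\{0,1\}$ and follows from concavity otherwise.

In form (b), $I(x+T_id)=I(x)$ for $i\in K_0$. For $i\notin K_0$, choose $a$ with $J_a(x+d)=I(x+d)$. Then
\[
I(x+T_id)\ge J_a(x+a_id)\ge a_iJ_a(x+d)-(a_i-1)J_a(x)\ge I(x),
\]
where the middle inequality is trivial if $a_i=1$ and follows from convexity otherwise. In form (c), $\langle T_id,p\rangle=\lambda_i(p)\langle d,p\rangle\ge0$.\qed

\subsection{Proof of Proposition \ref{convex}}

Under the axioms, $I$ is a quasiconcave niveloid, hence concave. Apply Theorem \ref{family}. In form (b), suppose that $a,a'\in A$ and $a_i<s<a_i'$. Then $I(\pm M(T_i1-s))\to\infty$, contrary to concavity. So $A=\{a\}$. Either $a\in\{0,1\}^K$ and form (a) holds, or $I$ is also convex and form (c) holds as in Step 4 above.

It remains to treat form (a). Given $x$, choose $a$ with $J_a(x)=I(x)$, and put $\rho(v)=\max_{p\in\E_a}\langle v,p\rangle$. Then
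\[
I(x+v)-I(x)\le J_a(x+v)-J_a(x)\le\rho(v).
\]
The left side is concave in $v$ and $\rho$ is sublinear. By the Hahn--Banach sandwich theorem, some linear functional $p$ lies between them. From $p\le\rho$ we get $p\in\Delta$ and $\langle T_iv-a_iv,p\rangle=0$ for all $i,v$. So $p\in\E^{\le}$ is a supergradient of $I$ at $x$. The representation follows with $c(p)=\sup_y\{I(y)-\langle y,p\rangle\}$. This function is lower semicontinuous, and $\min c=I(0)=0$.

Conversely, both criteria are concave niveloids, and the linear one is form (c). For $p\in\E^{\le}$, the number $\langle x+T_id,p\rangle$ is a convex combination of $\langle x,p\rangle$ and $\langle x+d,p\rangle$. Adding $c(p)$ and minimizing gives $I(x+T_id)\ge\min\{I(x),I(x+d)\}$.\qed

\section{Proof for Section \ref{patience}}

The only-if part of Theorem \ref{patient} is Lemma \ref{delay}. Conversely, assume (\ref{full}) and let $x+d\succsim x$. Inequality (\ref{between}) still holds for every $\delta$. Every Banach-Mazur limit gives the same value to $x+Sd$ and $x+d$, so $L(x+Sd)=L(x+d)\ge I(x+d)$. Hence $I(x+Sd)\ge I(x)$.\qed

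\begin{thebibliography}{99}

\bibitem[Cerreia-Vioglio et al.(2011)]{CMMM}
Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio. 2011. ``Uncertainty averse preferences.'' \textit{Journal of Economic Theory} 146: 1275--1330.

\bibitem[Chambers and Echenique(2018)]{CE}
Chambers, C. P., and F. Echenique. 2018. ``On multiple discount rates.'' \textit{Econometrica} 86: 1325--1346.

\bibitem[Dong-Xuan and Bich(2024)]{DB}
Dong-Xuan, B., and P. Bich. 2024. ``Dynamic choices, temporal invariance and variational discounting.'' arXiv:2408.05632.

\bibitem[Drugeon and Ha-Huy(2023)]{DH}
Drugeon, J.-P., and T. Ha-Huy. 2023. ``An $\alpha$-MaxMin utility representation for close and distant future preferences with temporal biases.'' \textit{Journal of Mathematical Economics}.

\bibitem[Feyel and de La Pradelle(1984)]{FP}
Feyel, D., and A. de La Pradelle. 1984. ``Sur certaines extensions du th\'eor\`eme d'approximation de Bernstein.'' \textit{Pacific Journal of Mathematics} 115: 81--89.

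\bibitem[Ghirardato et al.(2004)]{GMM}
Ghirardato, P., F. Maccheroni, and M. Marinacci. 2004. ``Differentiating ambiguity and ambiguity attitude.'' \textit{Journal of Economic Theory} 118: 133--173.

\bibitem[Jewett(1963)]{J}
Jewett, R. I. 1963. ``A variation on the Stone--Weierstrass theorem.'' \textit{Proceedings of the American Mathematical Society} 14: 690--693.

\bibitem[Luenberger(1992)]{L}
Luenberger, D. G. 1992. ``Benefit functions and duality.'' \textit{Journal of Mathematical Economics} 21: 461--481.

\bibitem[Maccheroni et al.(2006)]{MMR}
Maccheroni, F., M. Marinacci, and A. Rustichini. 2006. ``Ambiguity aversion, robustness, and the variational representation of preferences.'' \textit{Econometrica} 74: 1447--1498.

\bibitem[Prolla(1994)]{P}
Prolla, J. B. 1994. ``On the Weierstrass--Stone theorem.'' \textit{Journal of Approximation Theory} 78: 299--313.

\bibitem[von Neumann(1956)]{vN}
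von Neumann, J. 1956. ``Probabilistic logics and the synthesis of reliable organisms from unreliable components.'' In \textit{Automata Studies}, 43--98. Princeton University Press.

\end{thebibliography}

\end{document}
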